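# Best response dynamics on sparse random graphs: no rapid unanimity without a bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study best response dynamics for symmetric two-strategy games on $G(n,d/n)$, started from uniformly random strategies. Chellig, Durbac and Fountoulakis proved that a game with a bias between its equilibria becomes almost unanimous in $O(\log n)$ rounds whenever $d\to\infty$, and asked whether the bias is needed. We show that it is. Without a bias, the process is majority or minority dynamics. For every fixed $d$, however large, and every $K$, we prove that with high probability each strategy keeps half of the population, up to a polynomially small error, for $K\log n$ rounds. The same follows for some $d\to\infty$. This establishes the constant-degree prediction of Benjamini, Chan, O'Donnell, Tamuz and Tan on all logarithmic time scales, and shows that their amplification heuristic fails for slowly growing degrees. The main step is to prove that influence on the Poisson Galton–Watson tree is never supercritical.

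## 1. Introduction

Since the work of Maynard Smith and Price [17], a basic question of evolutionary game theory has been whether one strategy takes over a population or several coexist. Nowak and May [19] observed that the network of interactions can change the answer. We consider this question for *best response dynamics* [9], in which every agent repeatedly adopts the best reply to the current strategies of its neighbours.

Chellig, Durbac and Fountoulakis [5] studied this process on $G(n,d/n)$ for symmetric games with two strategies. A parameter $\lambda$, the payoff skew, measures the bias between the two pure equilibria. They proved that if $\lambda\neq1$ and $d\to\infty$, then almost all agents agree after $O(\log n)$ rounds. They asked whether the condition $\lambda\ne1$ can be removed.

When $\lambda=1$, the process is majority or minority dynamics. For majority dynamics, Benjamini, Chan, O'Donnell, Tamuz and Tan [3] conjectured that the final state is almost unanimous if $d\to\infty$, and evenly split if $d$ is bounded. Their heuristic for unanimity is that each round multiplies the lead of the popular strategy by about $\sqrt d$. A random lead of order $\sqrt n$ would then become linear in about $\log n/\log d$ rounds.

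Rapid unanimity has since been proved at successively lower densities by Fountoulakis, Kang and Makai [7], Chakraborti, Kim, Lee and Tran [4], Kim and Tran [14], and Jaffe [12]. Most recently, Goel and Sah [10] reached $d\ge n^{\varepsilon}$. For large constant $d$, local convergence describes any bounded number of rounds [3, 15]. Such arguments need neighbourhoods to be trees, so they stop before the time at which the heuristic predicts unanimity.

We go past that time and show that the predicted amplification does not occur. For every fixed $d$, the population stays evenly split for a superlogarithmic number of rounds. The same therefore holds for some $d\to\infty$, and the question of [5] has a negative answer in both regimes. We do not determine the state as $t\to\infty$, so the conjecture of [3] in its original form is not settled here.

The proof has two parts. We first show that on the limiting tree, influence spreads with branching rate at most one. Roughly speaking, a larger rate would make waves of change multiply, whereas the dynamics is known to settle. We then show that this bound makes the tree an accurate model of $G(n,d/n)$ long after neighbourhoods have ceased to be trees.

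We use the dynamic cavity viewpoint of Kanoria and Montanari [13] and a spine change of measure in the spirit of [16]. Controlling late changes by a branching rate is familiar from Warning Propagation [6], where strict stability is a hypothesis. Here the bound on the rate has to be proved, and the critical case has to be allowed.

Section 2 defines the process and Section 3 states the results. Section 4 treats the tree and Section 5 the random graph. Section 6 discusses what remains open.

## 2. Unbiased games on graphs

Let $Q=(Q_{ij})_{i,j\in\{0,1\}}$ be a payoff matrix. Following [5], $Q$ is *non-degenerate* if $Q_{00}-Q_{10}$ and $Q_{11}-Q_{01}$ are both positive (the *majority regime*) or both negative (the *minority regime*). Its *skew* is
$$\lambda(Q)=\frac{Q_{11}-Q_{01}}{Q_{00}-Q_{10}}.$$
Agents update simultaneously. An agent switches exactly when this strictly increases its total payoff against its neighbours' current strategies.

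We encode the strategies as *spins* $\pm1$ and write $x^v=(x^v_t)_{t\ge0}$ for the *trajectory* of a vertex $v$. When $\lambda(Q)=1$, the rule is
$$x^v_{t+1}=\operatorname{sgn}\Big(\iota\sum_{u\sim v}x^u_t+\tfrac12x^v_t\Big),\tag{1}$$
where $\iota=1$ in the majority regime and $\iota=-1$ in the minority regime. We write $\mathcal S_{1/2}$ for independent uniform initial spins. The *lead* at time $t$ is $\eta_t=|\sum_vx^v_t|$.

A sequence $x$ *flips* at time $t\geq2$ if $x_t\ne x_{t-2}$. It *settles* if it flips only finitely often. We use the same words for a vertex and its trajectory.

An *input* at $v$ is a prescribed sequence $y$, whose term $y_t$ is added to the sum in (1). It acts as an extra neighbour. Inputs take values in $\{\pm1\}$, except that responses in Section 5 also accept the value $0$. In the majority regime, all trajectories are non-decreasing functions of the inputs.

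## 3. Main results

As usual, *a.a.s.* means with probability tending to $1$ as $n\to\infty$.

**Theorem 3.1.** *Let $Q$ be non-degenerate with $\lambda(Q)=1$, and fix $d,K>0$. The system $(G(n,d/n),Q,\mathcal S_{1/2})$ has the following properties.*

1. *A.a.s. $\eta_t\le2n^{39/40}$ for all $t\le K\log n$.*
2. *For every $\varepsilon>0$ there is $T=T(d,\varepsilon)$ such that a.a.s. at most $\varepsilon n$ vertices flip between times $T$ and $K\log n$.*
3. *Fix $0<\gamma\le1/20$, and let $\Pi$ contain each vertex independently with probability $n^{-\gamma}$. A.a.s. all but $n^{1-\gamma/2}$ vertices keep the same trajectory up to time $K\log n$, whatever sequences of strategies the vertices of $\Pi$ are made to play.*

Part 3 shows that even a randomly placed initial lead of order $n^{0.99}$ remains sublinear for this long. This contrasts with the "power of few" at higher densities [20].

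**Corollary 3.2.** *There is a function $\omega(n)\to\infty$ with the following property. If $\lambda(Q)=1$ and $d=d(n)$ is an integer in $[1,\omega(n)]$, then a.a.s. $\eta_t\le2n^{39/40}$ for all $t\le\omega(n)\log n$. In particular, the hypothesis $\lambda\ne1$ cannot be removed from [5, Theorem 3.2].*

*Proof.* Choose $n_1<n_2<\cdots$ so that, for $n\ge n_j$ and each $d\in\{1,\dots,j\}$, part 1 with $K=j$ fails with probability at most $1/j$ in either regime. Put $\omega(n)=j$ for $n_j\le n<n_{j+1}$. ∎

### 3.1. The branching rate of influence

A *branch* is a locally finite rooted tree with initial spins. A *random branch* is a Galton–Watson tree with offspring distribution $\mathrm{Po}(d)$ and independent uniform spins. The *answer* of a branch to an input at its root is the resulting trajectory of the root.

A *chain* $(B_1,\dots,B_k)$ is obtained by joining the roots $v_1,\dots,v_k$ of $k$ branches in a path. It may receive an input at $v_1$ and another at $v_k$. The chain is *open* if, for each $i$, the trajectory of $v_i$ is not the same for all pairs of inputs. It is *open by time $t$* if this holds for the trajectories up to time $t$.

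Let $\mathbb P$ be the law under which the $B_i$ are independent random branches, and let $q_k$ be the probability that a chain of length $k$ is open. Every subchain of an open chain is open, since its outside neighbours act on it as inputs. Hence $q_{k+\ell}\le q_kq_\ell$, and we may define
$$\beta(d)=d\lim_{k\to\infty}q_k^{1/k}=d\inf_kq_k^{1/k}.$$
On a tree, negating the spins on one side of the bipartition turns minority dynamics into majority dynamics. So $q_k$ is the same in both regimes.

**Theorem 3.3.** *For every $d>0$ we have $\beta(d)\le1$.*

In particular, the total influence of the initial spins on the root at time $t$ is at most $1+\sum_{j=1}^td^jq_{j-1}\le e^{o(t)}$, where $q_0=1$. The heuristic predicts growth like $d^{t/2}$.

The next theorem carries this bound over to the random graph.

**Theorem 3.4.** *Fix $d,K>0$ and $0<\gamma\le1/20$, and suppose that $\beta(d)\le1$. Put $\theta=n^{-\gamma}$ and $t^*=\lfloor K\log n\rfloor$. For all large $n$, all $t\le t^*$ and all $A\subseteq\{\pm1\}^{t+1}$, the following hold in $G(n,d/n)$ with probability at least $1-\theta^2$.*

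1. *The proportion of vertices with $(x^v_0,\dots,x^v_t)\in A$ is within $\theta^{1/2}$ of the corresponding probability for the root of a random branch.*
2. *With $\Pi$ as in Theorem 3.1, all but $\theta^{1/2}n$ vertices have the same trajectory up to time $t$, whatever $\Pi$ plays.*

*If $\beta(d)<1$, one may take $t^*=\lfloor n^{\gamma/13}\rfloor$ instead.*

### 3.2. Notation and probabilistic tools

*The many-to-one formula.* A descending path on $\ell$ vertices from the root of a branch cuts the branch into a chain. For a random branch and any event $E$, the Mecke formula for Poisson processes gives
$$\mathbb E\,\#\{\text{such paths whose chain lies in }E\}=d^{\ell-1}\,\mathbb P(E).\tag{2}$$
In particular, the tree underlying a random chain, rooted at either end of the path, has a law absolutely continuous with respect to that of a random branch.

*Hoeffding's inequality.* Consider $m$ i.i.d. variables with values in an interval of length $L$. Their average differs from its mean by more than $\theta L$ with probability at most $2e^{-2m\theta^2}$.

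*Relative entropy.* Let $\mathbb P$ be an i.i.d. law and $\mathbb Q$ a stationary law on two-sided sequences with values in a standard Borel space. Let $\mathbb P_\ell$ and $\mathbb Q_\ell$ be their marginals on $\ell$ consecutive coordinates. Then
$$h(\mathbb Q)=\lim_{\ell\to\infty}\tfrac1\ell\mathrm{KL}(\mathbb Q_\ell\|\mathbb P_\ell)=\sup_\ell\tfrac1\ell\mathrm{KL}(\mathbb Q_\ell\|\mathbb P_\ell),$$
and $h(\mathbb Q)$ is the average of $h$ over the ergodic components of $\mathbb Q$ [8, Chapter 15]. If $\mathbb Q$ is ergodic and $h(\mathbb Q)<\infty$, then Barron's theorem [2] states that $\frac1\ell\log(d\mathbb Q_\ell/d\mathbb P_\ell)\to h(\mathbb Q)$, $\mathbb Q$-almost surely.

## 4. Unbiased node systems on the Galton–Watson tree

In this section we work in the majority regime. Assuming $\beta(d)>1$, we construct an infinite open chain of small entropy. We show that it settles, and that it must then conduct waves over arbitrarily long distances. A counting argument shows that such conductors are too rare.

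### 4.1. Rigid branches and settling

Call a branch *rigid* if its answer does not depend on the input.

**Lemma 4.1.** *Every settling sequence $x\in\{\pm1\}^{\mathbb N_0}$ is the answer of a finite rigid branch. Every settling integer sequence of constant parity is the sum of the answers of finitely many finite rigid branches.*

*Proof.* If $x$ never flips, take a root of spin $x_0$ with two leaves of spin $x_1$. The leaves copy the root and outvote the input. In general, use induction on the time of the last flip. Take a root of spin $x_0$ and attach two rigid branches with answer $(x_1,x_2,\dots)$.

For an integer sequence $\xi$, choose $N\ge\max_s|\xi_s|$ of the same parity as its terms. Take $N$ rigid branches, of which the $j$th answers $+1$ at time $s$ exactly when $j\le(N+\xi_s)/2$. ∎

Note that a random branch equals any given finite branch with positive probability. The next lemma is essentially contained in [3], and its proof uses the potential of Goles and Olivos [11].

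**Lemma 4.2.** *Almost surely, every vertex of a random branch settles. The same holds in a random chain, either without inputs or with fixed settling inputs.*

*Proof.* On a finite graph $G$, let $W$ be the adjacency matrix plus $\frac12I$, and put $L_s=\langle x_{s+1},Wx_s\rangle=\|Wx_s\|_1$. Then $L_s-L_{s-1}=\langle x_{s+1}-x_{s-1},Wx_s\rangle$ is at least the number of flips at time $s+1$. So there are at most $2e(G)+|V(G)|/2$ flips in total. By local convergence of $G(n,d/n)$, the root of a random branch flips at most $d+\frac12$ times in expectation.

By absolute continuity, the last vertex $v_\ell$ of a random chain settles a.s. By (2), all vertices of a random branch settle a.s., and hence so do all vertices of a random chain. Finally, fixed settling inputs can be supplied by two rigid branches at the ends of a longer chain, which is an event of positive probability. ∎

### 4.2. An infinite open chain and its distribution

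**Lemma 4.3.** *Suppose that $\beta=\beta(d)>1$. There is a stationary ergodic law $\mathbb Q$ on chains $(B_i)_{i\in\mathbb Z}$ such that:*

- *(a) almost surely, every finite subchain is open;*
- *(b) the degree of $v_0$ has finite mean;*
- *(c) if $E_\ell$ is an event determined by $B_1,\dots,B_\ell$ and $\liminf_\ell\mathbb Q(E_\ell)>0$, then $d^\ell\,\mathbb P(E_\ell)\ge\beta^{\ell-o(\ell)}$.*

*Proof.* Put $h_0=\log(d/\beta)$, so that $q_k\ge e^{-h_0k}$ for all $k$. Concatenate independent chains of length $k$, each conditioned to be open, and apply a uniform shift modulo $k$. The resulting law $\mathbb Q^{(k)}$ is stationary, and convexity of relative entropy gives $h(\mathbb Q^{(k)})\le h_0$. Hence $\mathrm{KL}(\mathbb Q^{(k)}_\ell\|\mathbb P_\ell)\le h_0\ell$ for all $k$ and $\ell$.

For each $\ell$ the densities are therefore uniformly integrable. By the Dunford–Pettis theorem and a diagonal argument, they converge weakly in $L^1(\mathbb P_\ell)$ for every $\ell$ along a subsequence. The limits define a stationary law, which has $h\le h_0$ by lower semicontinuity. It satisfies (a), since a given subchain of length $\ell$ is open with $\mathbb Q^{(k)}$-probability at least $1-\ell/k$. Let $\mathbb Q$ be an ergodic component that satisfies (a) and has $h(\mathbb Q)\le h_0$.

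If $N$ is the number of children of the root of $B_0$, then $\mathbb E_{\mathbb Q}N\le h_0+\log\mathbb E_{\mathbb P}e^N<\infty$. This gives (b). For every $\varepsilon>0$, Barron's theorem shows that $d\mathbb Q_\ell/d\mathbb P_\ell\le e^{(h_0+\varepsilon)\ell}$ with $\mathbb Q$-probability $1-o(1)$. Thus $\mathbb P(E_\ell)\ge(\mathbb Q(E_\ell)-o(1))e^{-(h_0+\varepsilon)\ell}$, which gives (c). ∎

These properties are preserved by reversing the chain and by negating all spins.

### 4.3. The infinite chain settles

Lemma 4.2 does not apply to $\mathbb Q$, which may be singular with respect to $\mathbb P$. We first show that a failure to settle across an edge can always be blamed on one of its two sides. The idea of assigning blame for a null event appears in game theory; see [1].

**Lemma 4.4.** *There are functions $Z_s(x\mid y)\ge0$, depending on the terms of $x,y\in\{\pm1\}^{\mathbb N_0}$ up to time $s$, with the following properties.*

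- *(a) If $x$ or $y$ does not settle, then $\sup_sZ_s(x\mid y)=\infty$ or $\sup_sZ_s(y\mid x)=\infty$.*
- *(b) Attach $m$ independent random branches, with roots $c_1,\dots,c_m$, by edges $u_ic_i$ to a fixed locally finite graph with spins. Then for every $a>0$,*
$$\Pr\Big(\sup_sZ_s(x^{c_i}\mid x^{u_i})>a\text{ for all }i\Big)\le a^{-m}.$$

*Proof.* Let $\chi(\cdot\mid x_{\le s},y_{\le s})$ be the law of the next term in the answer of a random branch to $y$, given that the answer so far is $x_{\le s}$. By Lemma 4.1, every finite answer has positive probability.

Let $\pi$ be the law of the trajectories $(x,y)$ of the two roots in a random chain of length two, without inputs. A given history occurs exactly when each branch answers the other's prescribed trajectory as prescribed. These are independent events. Hence, given the history up to time $s$, the terms $x_{s+1}$ and $y_{s+1}$ are independent, with laws $\chi(\cdot\mid x_{\le s},y_{\le s})$ and $\chi(\cdot\mid y_{\le s},x_{\le s})$.

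By Lemma 4.2 we can choose times $T_j$ so that the event $R_j$, that $x$ or $y$ flips after $T_j$, has $\pi(R_j)\le2^{-j}$. Reveal the terms in the order $x_0,y_0,x_1,y_1,\dots$ and put
$$M=1+\sum_{j\ge1}\pi(R_j\mid\text{revealed terms}).$$
This is a positive martingale, defined on every finite history. It tends to infinity along every pair that does not settle.

Let $Z'_s(x,y)$ be the product of the factors by which $M$ changes when terms of the first sequence are revealed, up to time $s$. Define $Z''_s(x,y)$ in the same way for the second sequence, and put
$$Z_s(x\mid y)=\tfrac12\big(Z'_s(x,y)+Z''_s(y,x)\big).$$
Since $M$ is a constant multiple of $Z'_s(x,y)Z''_s(x,y)$, part (a) follows.

For (b), condition on the trajectories of $c_1,\dots,c_m$ up to time $s$. They determine the trajectories of the $u_i$ up to time $s+1$. As above, the next terms $x^{c_i}_{s+1}$ are independent with laws given by $\chi$. Under these laws, each new factor has mean one. Thus the processes $Z_s(x^{c_i}\mid x^{u_i})$ are martingales of mean one with conditionally independent increments. Stop each when it first exceeds $a$. The product of the stopped processes is a martingale of mean one, and (b) follows from Markov's inequality. ∎

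**Lemma 4.5.** *Under the law $\mathbb Q$ of Lemma 4.3, almost surely every $v_i$ settles.*

*Proof.* Suppose not. By Lemma 4.4(a), after reversing the chain if necessary, $\sup_sZ_s(x^{v_1}\mid x^{v_0})=\infty$ with positive probability. We show that this makes the path almost identifiable from the tree.

Fix a small $\delta>0$. By ergodicity there is $r$ such that, with probability at least $1-\delta/4$,
$$\sup_sZ_s(x^{v_{j+1}}\mid x^{v_j})=\infty\quad\text{for some }0\le j<r.$$
Put $D=d+\dots+d^r$, and choose $a>D$ with $2(D/a)^\delta\le1/d$. Call a directed edge $(u,c)$ *marked* if $Z_s(x^c\mid x^u)>a$ for some $s\le T$. Here $T$ is chosen so that, with probability at least $1-\delta/2$, some edge $(v_j,v_{j+1})$ with $0\le j<r$ is marked.

In a rooted tree, direct the edges away from the root. Call a non-root vertex $c$ *lit* if a marked edge ends at $c$, or at a descendant of $c$ at distance less than $r$.

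Let $C_0$ be an integer larger than the mean degree of $v_0$ under $\mathbb Q$. Run the chain $(B_1,\dots,B_\ell)$ without inputs and root it at $v_1$. Let $E_\ell$ be the event that all but $\delta\ell$ of $v_2,\dots,v_\ell$ are lit and that $\sum_i\deg v_i\le C_0\ell$. Marks on the path agree with those in the infinite chain, except within distance $T+1$ of the ends. So the ergodic theorem gives $\mathbb Q(E_\ell)\to1$.

We now bound $\mathbb P(E_\ell)$. Let $E'_\ell$ be the event that at least $\delta\ell$ of the $v_i$ have a lit child off the path. Fix $m=\lceil\delta\ell\rceil$ indices. If each has such a child, then each corresponding $B_i$ contains a marked edge ending at a vertex $c_i$ of depth between $1$ and $r$. Apply (2) in each of these branches. The subtrees rooted at the $c_i$ then become independent random branches, independent of the rest. By Lemma 4.4(b), the expected number of such $m$-tuples is at most $(D/a)^m$. Hence
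$$\mathbb P(E'_\ell)\le2^\ell(D/a)^{\delta\ell}\le d^{-\ell}.$$

On $E_\ell\setminus E'_\ell$, the vertex $v_{i+1}$ is the only lit child of $v_i$ for all but $2\delta\ell$ values of $i$. In any branch, list the children of every vertex with the lit ones first, and encode a descending path by its successive positions in these lists. If the chain of a path lies in $E_\ell\setminus E'_\ell$, its code has sum at most $C_0\ell$ and at most $2\delta\ell$ entries different from $1$. The number of such codes is at most
$$\sum_{i\le2\delta\ell}\binom\ell i\binom{C_0\ell}i\le e^{\varepsilon(\delta)\ell},$$
where $\varepsilon(\delta)\to0$ as $\delta\to0$. By (2), we obtain $d^\ell\,\mathbb P(E_\ell)\le1+de^{\varepsilon(\delta)\ell}$. For small $\delta$ this contradicts Lemma 4.3(c). ∎

### 4.4. Waves through a settled chain: proof of Theorem 3.3

For a sequence $z$, let $z^{[L]}$ agree with $z$ before time $L$ and equal $+1$ from time $L$ on. For settling sequences $y,x,w,z$ and $\ell\ge2$, let $W_\ell(y,x,w,z)$ be the event that the chain $(B_1,\dots,B_\ell)$ has both of the following properties.

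- With inputs $y$ at $v_1$ and $z$ at $v_\ell$, the trajectories of $v_1$ and $v_\ell$ are $x$ and $w$.
- For every $L$, with inputs $y$ and $z^{[L]}$, the vertex $v_1$ plays $+1$ at some time $s$ with $x_s=y_{s+1}=-1$.

**Lemma 4.6.** *For all settling $y,x,w,z$, we have $\sup_\ell d^\ell\,\mathbb P(W_\ell(y,x,w,z))<\infty$.*

We first use this lemma to finish the proof of the theorem.

*Proof of Theorem 3.3.* Suppose that $\beta(d)>1$, and take $\mathbb Q$ from Lemma 4.3. Let $x^i$ be the trajectory of $v_i$ in the infinite chain. All these sequences settle, by Lemma 4.5.

For every $M$, the subchain indexed by $[-M,M]$ is open. By monotonicity, $v_0$ deviates from $x^0$ either when both inputs are constantly $+1$ or when both are constantly $-1$. Let $\sigma$ be its first deviation time in such an evolution. No other vertex of $B_0$ deviates earlier, so $v_1$ or $v_{-1}$ deviates at time $\sigma-1$.

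There are four choices of sign and side. One of them occurs for infinitely many $M$ with probability at least $1/4$. By symmetry, assume that the sign is $+$ and the neighbour is $v_1$.

On this event, fix $\ell$ and $L$, and take such an $M>\ell+L$. Then $x^1_{\sigma-1}=x^0_\sigma=-1$. In the perturbed evolution, $v_0$ follows $x^0$ before time $\sigma$, and $v_1$ plays $+1$ at time $\sigma-1$. Moreover, the trajectory of $v_{\ell+1}$ is at most $(x^{\ell+1})^{[L]}$, because influence travels at most one edge per round. By monotonicity,
$$(B_1,\dots,B_\ell)\in W_\ell(x^0,x^1,x^\ell,x^{\ell+1}).$$

There are only countably many settling sequences, so some finite set $\mathcal Y$ satisfies $\mathbb Q(x^0\in\mathcal Y)\ge31/32$. By stationarity, the union of the events $W_\ell$ over all quadruples in $\mathcal Y^4$ has $\mathbb Q$-probability at least $1/8$. By Lemma 4.6, its $\mathbb P$-probability is $O(d^{-\ell})$. This contradicts Lemma 4.3(c). ∎

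*Proof of Lemma 4.6.* Let $S_L$ be the set of branches whose answer to the constant input $-1$ equals $-1$ up to time $L$, but is not constantly $-1$. By Lemma 4.1, a random branch lies in $S_L$ with probability $\varphi_L>0$. We show that a conducting chain turns one member of $S_L$ into another, and that no member arises in two ways.

Consider a chain whose path is
$$u_1,\ u_2,\ v_1,\dots,v_\ell,\ u_3,\ u_4,\ u_5,$$
with constant input $-1$ at $u_1$ and with $(B_1,\dots,B_\ell)\in W_\ell=W_\ell(y,x,w,z)$. The branches at $u_1,\dots,u_4$ are fixed and finite. They consist of rigid branches attached to the root, chosen by Lemma 4.1 according to the first three columns below.

| vertex | initial spin | sum of rigid children at time $s$ | baseline trajectory | baseline neighbour sum at time $s$ |
|---|---|---|---|---|
| $u_1$ | $-1$ | $-y_s$ | $-1$ | $-1$ |
| $u_2$ | $y_0$ | $y_{s+1}+1-x_s$ | $y$ | $y_{s+1}$ |
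| $u_3$ | $z_0$ | $z_{s+1}+1-w_s$ | $z$ | $z_{s+1}$ |
| $u_4$ | $-1$ | $1-z_s$ | $-1$ | $0$ |

The *baseline* is the evolution in which $u_5$ is held at $-1$. The last two columns follow by induction on time. Four independent random branches take these four values with some probability $c>0$ that does not depend on $\ell$.

Let $W_{\ell,L}\subseteq W_\ell$ be the event that, in the baseline, no vertex of the path from $u_1$ to $u_4$ flips at a time $s\ge L$, and neither does any child of such a vertex. By Lemma 4.2, $\mathbb P(W_{\ell,L})\to\mathbb P(W_\ell)$ as $L\to\infty$.

Call a descending path from the root of a branch *conducting* if its chain has the above form, with middle part in $W_{\ell,L}$ and with the branch at $u_5$ in $S_L$.

*A branch with a conducting path lies in $S_L$.* By monotonicity, its evolution dominates the baseline. The two agree until $u_5$ first plays $+1$. Until then $u_5$ sees the constant input $-1$, so this happens at a finite time $\sigma>L$.

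Then $u_4$ plays $+1$ at time $\sigma+1$. It does so forever after, since its neighbour sum is never negative. Hence the trajectory of $u_3$ is at least $z^{[\sigma+2]}$. By the definition of $W_\ell$ and monotonicity, $v_1$ plays $+1$ at some time $s$ with $x_s=y_{s+1}=-1$. Then $u_2$ plays $+1$ at time $s+1$, and $u_1$ plays $+1$ at time $s+2$.

*A branch has at most one conducting path.* Let $u,u'$ be consecutive vertices of such a path, with $u'$ the child. Since $u_1$ deviates from the baseline, so does $u'$, for the first time at some $\tau>L$. The baseline has no flips at $u'$ from time $L$ on, so $u'$ flips at time $\tau$. The other children of $u$ follow the baseline up to time $\tau$, so they do not flip during $[L,\tau]$. Thus $u'$ is the unique child of $u$ that flips first from time $L$ on. This rule determines the path.

Combining these two facts with (2) gives
$$\varphi_L\ \ge\ d^{\ell+4}\,c\,\mathbb P(W_{\ell,L})\,\varphi_L.$$
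Dividing by $\varphi_L$ and letting $L\to\infty$ gives $d^\ell\,\mathbb P(W_\ell)\le d^{-4}/c$. ∎

## 5. Node systems on $G(n,d/n)$ beyond the local regime

This section applies to both regimes. With the notation of Theorem 3.4, put $\Lambda=\theta^{-1/12}$. We choose constants $k\in\mathbb N$ and $b\ge1$, and put $\kappa=k+1$ and $J=\lfloor t^*/\kappa\rfloor+1$, so that for large $n$,
$$d^\kappa q_k<b/2,\qquad b^J\le\Lambda,\qquad t^*+1\le\Lambda.\tag{3}$$
For the logarithmic horizon, take $b=\exp(\gamma\kappa/(13K))$ with $k$ large. For the polynomial horizon, where $\beta(d)<1$, take $b=1$ with $k$ large. Implied constants below may depend on $d,k,b$ and $\gamma$, but not on $t$ or $n$.

### 5.1. Responses and their distribution

A *response up to time $t$* is a map $\Phi$ from inputs $y\in\{-1,0,1\}^{\mathbb N_0}$ to $\{\pm1\}^{t+1}$ such that $\Phi(y)_s$ depends only on $y_0,\dots,y_{s-1}$. Let $\mathcal R_t$ be the finite set of these maps. Let $\mathcal P_t$ be the simplex of probability measures on $\mathcal R_t$, with the $\ell^1$ norm. We restrict responses to earlier times without comment.

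In a graph $H$ with spins, the response $\Phi^H_v$ sends an input at $v$ to the resulting trajectory of $v$. The zero input gives the actual trajectory. For finite $H$, let $\mu_H$ be the empirical law of the responses of its vertices. Let $\mu^*$ be the law of the response at the root of a random branch.

Let $\mathsf T$ be a random branch cut at depth $\kappa$. Call its vertices at depth $\kappa$ *terminals*, and the others *inner*. Suppose each terminal is assigned a response, which it applies to its parent's trajectory. Then the root acquires a response. Let $F\nu\in\mathcal P_t$ be its law when the terminals receive independent responses with law $\nu\in\mathcal P_t$. Since $J\kappa>t^*$, we have
$$F^j\nu=\mu^*\qquad\text{for all }j\ge J,\ t\le t^*\text{ and }\nu\in\mathcal P_t.\tag{4}$$

Next, take a path $v_0,\dots,v_\kappa$. For each $i\le k$, let $v_i$ be the root of an independent random branch cut at depth $\kappa-i$. Give the terminals off the path independent responses with law $\nu$, and define
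$$a_t(\nu)=d^\kappa\Pr(\text{the chain on }v_1,\dots,v_k\text{ is open by time }t).$$
This depends only on responses up to time $t-1$. Also $a_0=0$, and $a_t(\mu^*)\le d^\kappa q_k<b/2$ for all $t$.

Both $F$ and $a_t$ have the form $\nu\mapsto\mathbb E\int f\,d\nu^{\otimes N}$. Here $f$ is bounded in norm, and the number $N$ of terminals has finite second moment. So these maps and their derivatives are bounded and Lipschitz on the simplex, uniformly in $t$. We regard derivatives as linear maps on vectors of total mass zero.

**Lemma 5.1.** *For $\nu\in\mathcal P_t$ we have $\|DF(\nu)\|\le a_t(\nu)$.*

*Proof.* In the tree defining $a_t$, let $F_\Phi$ be the law of the response at $v_0$ when $v_\kappa$ is assigned $\Phi$. By (2),
$$DF(\nu)\alpha=d^\kappa\sum_\Phi\alpha(\Phi)F_\Phi.$$
Suppose that replacing $\Phi$ by $\Phi'$ changes the response at $v_0$. Then, for some input at $v_0$, the two evolutions differ at each of $v_1,\dots,v_k$ by time $t$. So the chain is open by time $t$, and $d^\kappa\|F_\Phi-F_{\Phi'}\|\le2a_t(\nu)$. Finally, a vector $\alpha$ of mass zero is a non-negative combination of differences of two point masses, with total weight $\|\alpha\|/2$. ∎

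By an *observable* on $\mathcal P_t$ we mean either $a_{t+1}$ or a map $\nu\mapsto\nu(\mathcal A)$ with $\mathcal A\subseteq\mathcal R_t$.

**Lemma 5.2.** *Let $g$ be an observable. Suppose that $\nu,\nu'\in\mathcal P_t$ satisfy $\|\nu-\nu'\|=O(\theta\Lambda)$ and $a_t(F^j\nu')\le b/2$ for all $j\geq 0$. Then for $j\le J$, the derivatives of $g\circ F^j$ at $\nu$ and at $\nu'$ have norm $O(\Lambda)$ and differ by $O(\theta\Lambda^4)$.*

*Proof.* Put $e_j=\|F^j\nu-F^j\nu'\|$. By Lemma 5.1, $e_{j+1}\le(b/2+O(e_j))e_j$. Induction gives $e_j\le b^je_0=O(\theta\Lambda^2)=o(1)$ for $j\le J$. Thus $DF$ has norm at most $b$ along both orbits, and the first claim follows from the chain rule and (3). For the second, replace the $j+1$ factors of the chain rule one at a time. Each replacement costs $O(\Lambda\cdot\theta\Lambda^2)$. ∎

### 5.2. Stable vertices and random pinning

Let $H$ be a finite graph with spins, and let $\Pi\subseteq V(H)$. A *script* prescribes a $\pm1$ trajectory for each vertex of $\Pi$, while the other vertices follow (1).

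A vertex $v$ is *$t$-stable for $\Pi$* if $v\notin\Pi$ and, for each input at $v$, its trajectory up to time $t$ is the same under all scripts. This common trajectory is given by $\Phi^H_v$, since the free evolution is realised by some script. Let $\rho_t(H,\Pi)$ be the proportion of vertices that are not $t$-stable. Enlarging $\Pi$ can only remove vertices from the stable set.

We call $\Pi$ *$\theta$-random* if it contains each vertex independently with probability $\theta$. Such a set hides the effect of a few further vertices. A similar use of random perturbations appears in [18].

**Lemma 5.3.** *Let $H$ have $n'$ vertices, let $\Pi$ be $\theta$-random, and let $X$ consist of $N$ further independent uniform vertices. Then*
$$\mathbb E\big[\rho_t(H,\Pi\cup X)-\rho_t(H,\Pi)\big]\le N(\theta n')^{-1/2}.$$

*Proof.* Adding one uniform vertex to $\Pi$ produces a law with density $|\Pi|/(\theta n')$ with respect to the law of $\Pi$. By Cauchy–Schwarz, the total variation distance between the two is at most $(\theta n')^{-1/2}$. Add the $N$ vertices one at a time, and use $0\le\rho_t\le1$. ∎

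### 5.3. Good pairs: proof of Theorems 3.4 and 3.1

Put
$$C_1=2\,\mathbb E|\mathsf T|,\qquad m=\lceil\theta^{-3}\rceil,\qquad\delta_s=2(C_1+3)\,\theta\,b^{\lfloor s/\kappa\rfloor}\quad(s\ge0),$$
and set $\delta_s=0$ for $s<0$. By (3), $\delta_s=O(\theta\Lambda)$ for $s\le t^*+1$. Call a pair $(H,\Pi)$ *$t$-good* if it satisfies two conditions.

- **(G1)** $\rho_s(H,\Pi)\le\delta_s$ for all $0\le s\le t$.
- **(G2)** $a_t(F^j\nu_u)\le b/2$ for all $j\ge0$ and $u\in\{0,\frac1n,\dots,1\}$, where $\nu_u=(1-u)\mu_H+uF\mu_H$.

A *random pair of order $n'$* consists of $G(n',d/n)$ with uniform spins, together with a $\theta$-random set.

**Lemma 5.4.** *Let $t\le t^*$, $\mathcal A\subseteq\mathcal R_t$ and $n-C_1m\Lambda\le n'\le n$. Suppose that a random pair of any order in $[n'-C_1m,n']$ is $t$-good with probability at least $1-\phi$. Then, with probability at least $1-\phi-O(\theta^3)$, a random pair $(G,\Pi)$ of order $n'$ is $(t+1)$-good and satisfies $|\mu_G(\mathcal A)-\mu^*(\mathcal A)|\le\theta^{1/2}$.*

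We deduce the theorems first, and end the section with the proof of the lemma.

*Proof of Theorem 3.4.* Let $\phi_t$ be the largest probability that a random pair of order in $[n-C_1m(t^*+1-t),n]$ is not $t$-good. Since $a_0=0$ and $\rho_0$ is the density of $\Pi$, Hoeffding's inequality gives $\phi_0=O(\theta^3)$. By Lemma 5.4, $\phi_{t+1}\le\phi_t+O(\theta^3)$. Hence $\phi_t=O(\theta^3\Lambda)=o(\theta^2)$ for all $t\le t^*$.

Apply the lemma once more, with $n'=n$ and $\mathcal A=\{\Phi:\Phi(0)\in A\}$. This gives part 1. Part 2 follows from (G1), since $\delta_t\le\theta^{1/2}$. ∎

*Proof of Theorem 3.1.* By Theorem 3.3, Theorem 3.4 applies to every $d$. By symmetry, the root of a random branch plays $+1$ at time $t$ with probability $1/2$. Taking $\gamma=1/20$ and a union bound over $t\le K\log n$ gives part 1.

By Lemma 4.2, there is $T$ such that the root flips at some time $s\ge T$ with probability less than $\varepsilon/2$. This holds in both regimes, by the change of signs in Section 3.1, and gives part 2. Part 3 is part 2 of Theorem 3.4. ∎

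*Proof of Lemma 5.4.*

**Step 1: removing a sample.** Choose $m$ independent uniform vertices of $G$, which we call *roots*. Explore all edges incident to vertices at distance less than $\kappa$ from the roots. Up to relabelling and a total variation error $O(\theta^3)$, the outcome can be generated as follows.

1. Sample $m$ independent copies of $\mathsf T$, and put each inner vertex into $\Pi$ with probability $\theta$. Let $R$ be the total number of inner vertices.
2. Sample a random pair $(G',\Pi')$ of order $n'-R$.
3. Identify the terminals with independent uniform vertices of $G'$.

Indeed, by Chebyshev's inequality the trees have at most $C_1m$ vertices in total, except with probability $O(1/m)$. Within this bound, each offspring law in the exploration is within $O(m\Lambda/n)$ of $\mathrm{Po}(d)$. Repeated vertices or extra edges occur with probability $O(m^2/n)$. Pairs of non-inner vertices remain unexamined, and by symmetry the terminals are a uniform sequence of distinct non-inner vertices. Since $n\ge\theta^{-20}$, all these errors are $O(\theta^3)$.

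We may therefore assume that the terminals are distinct and that the trees have at most $C_1m$ vertices. At a further cost of $\phi$, we assume that $(G',\Pi')$ is $t$-good.

Let $X$ be the set of terminals. Each terminal is uniform and independent of the others. By Lemma 5.3 and a union bound, the following fails with probability $O(m^2\Lambda(\theta n)^{-1/2})=O(\theta^3)$:

> For all $s\le t$, each terminal $w$ that is $s$-stable in $G'$ for $\Pi'$ is also $s$-stable for $\Pi'\cup(X\setminus\{w\})$.

Consider any scripted evolution of $G$ with an input at a root. Its restriction to $G'$ is a scripted evolution for $\Pi'\cup(X\setminus\{w\})$, with the parent of $w$ acting as an input at $w$. We obtain the following.

**($*$)** *In every such evolution, a terminal $w$ that is $s$-stable for $\Pi'$, where $s\le t$, responds to its parent according to $\Phi^{G'}_w$ up to time $s$.*

Lemma 5.3 and Markov's inequality also give $\rho_t(G',\Pi'\cup X)\le\delta_t+\theta$, except with probability $O(\theta^3)$. A vertex that is $t$-stable for $\Pi'\cup X$ has the same response in $G$ as in $G'$. Writing $\mu=\mu_G$ and $\mu'=\mu_{G'}$, both in $\mathcal P_t$, we get
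$$\|\mu-\mu'\|=O(\theta\Lambda).\tag{5}$$

**Step 2: two ways of averaging.** Given $(G,\Pi)$, the roots are independent uniform vertices. On the other hand, for any fixed pair $(G',\Pi')$, the $m$ trees with uniformly placed terminals are i.i.d.

Below we apply Hoeffding's inequality in both settings, to $O(n\Lambda)$ functions in total. In the first setting the functions are determined by $(G,\Pi)$, and in the second by $(G',\Pi')$. In the second setting, the law of $(G',\Pi')$ depends on the trees only through $R$, so a union bound over the at most $n$ values of $R$ suffices.

Since $m\theta^2\ge n^\gamma$, the total failure probability is $o(\theta^3)$. We thus assume that each average is within $\theta L$ of its mean, where $L$ is the length of the range of the function.

**Step 3: condition (G1).** Let $0\le s\le t+1$. Stability of terminals refers to $(G',\Pi')$. Call a tree *$s$-exposed* if at least one of the following holds.

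- An inner vertex lies in $\Pi$.
- At least two terminals are not $t$-stable.
- We have $s\ge\kappa$, some terminal $w$ is not $(s-\kappa)$-stable, and the chain on the $k$ vertices strictly between the root and $w$ is open by time $t$. Here the other terminals are assigned their responses in $G'$.

We claim that the root of a tree that is not $s$-exposed is $s$-stable in $(G,\Pi)$. Otherwise two scripts, with the same input, give different trajectories at the root by time $s$. By ($*$), all terminals of the tree except at most one, say $w$, follow their responses up to time $t$. The discrepancy must therefore start at $w$ and travel up the path, by at most one edge per round. So $w$ differs by time $s-\kappa$, before its parent does, and by ($*$) it is not $(s-\kappa)$-stable. All $k$ intermediate vertices differ by time $t$, so their chain is open by time $t$. This proves the claim.

By (2) and the goodness of $(G',\Pi')$, a tree is $s$-exposed with probability at most
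$$C_1\theta+O(\delta_t^2)+a_t(\mu')\,\delta_{s-\kappa}\ \le\ (C_1+1)\theta+\delta_s/2.$$
Using both averages from Step 2, we conclude that $\rho_s(G,\Pi)\le(C_1+3)\theta+\delta_s/2\le\delta_s$.

**Step 4: condition (G2) and the estimate for $\mathcal A$.** Let $\hat\mu$ be the empirical law of the responses of the $m$ roots in $G$. Let $\tilde\mu$ be the empirical law of the responses computed in the $m$ trees, when each terminal $w$ is assigned $\Phi^{G'}_w$. Thus $\hat\mu$ is a sample from $\mu$, and $\tilde\mu$ is a sample from $F\mu'$.

By ($*$), the two responses of a root agree whenever all terminals of its tree are $t$-stable. A tree fails this condition with probability $O(\delta_t)$. By Step 2,
$$\|\hat\mu-\tilde\mu\|=O(\theta\Lambda).\tag{6}$$

Let $g$ be either $a_{t+1}$ or $\nu\mapsto\nu(\mathcal A)$. For $u\in[0,1]$, define $\nu_u$ from $\mu$ and $\nu'_u$ from $\mu'$ as in (G2). By (5), $\|\nu_u-\nu'_u\|=O(\theta\Lambda)$. For $j\le J$ and $u\in\{0,\frac1n,\dots,1\}$, put
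$$\psi=D(g\circ F^j)(\nu_u),\qquad\psi'=D(g\circ F^j)(\nu'_u).$$
Since $(G',\Pi')$ is $t$-good, Lemma 5.2 shows that these functionals have norm $O(\Lambda)$ and differ by $O(\theta\Lambda^4)$. Now
$$\begin{aligned}\psi(F\mu-\mu)={}&\psi(F\mu-F\mu')+(\psi-\psi')(F\mu'-\tilde\mu)+\psi'(F\mu'-\tilde\mu)\\&+\psi(\tilde\mu-\hat\mu)+\psi(\hat\mu-\mu).\end{aligned}$$

The first and fourth terms are $O(\theta\Lambda^2)$, by (5) and (6). The second is $O(\theta\Lambda^4)$. The functional $\psi'$ is determined by $G'$, and $\psi$ is determined by $G$. Each is represented by a function on $\mathcal R_t$ whose range has length $O(\Lambda)$. So the third and fifth terms are $O(\theta\Lambda)$, by Step 2. Hence
$$\frac{\partial}{\partial u}\,g(F^j\nu_u)=O(\theta\Lambda^4)$$
at every grid point $u$. Lemma 5.2 extends this bound to all $u\in[0,1]$.

The paths $u\mapsto F^j\nu_u$ join end to end, since $F^j\nu_1=F^{j+1}\nu_0$. By (4), they reach $\mu^*$ when $j=J$. Integrating along them gives, for all $j$ and $u$,
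$$|g(F^j\nu_u)-g(\mu^*)|=O(\theta\Lambda^5)=O(\theta^{7/12}).$$
For $g(\nu)=\nu(\mathcal A)$ and $j=u=0$, this is the required estimate. For $g=a_{t+1}$, it gives
$$a_{t+1}(F^j\nu_u)\le d^\kappa q_k+o(1)\le b/2,$$
which is (G2) at time $t+1$. ∎

## 6. Discussion

For slowly growing degrees, biased and unbiased games behave differently. Any fixed skew $\lambda\ne1$ gives almost unanimity in logarithmic time [5], whereas for $\lambda=1$ the population is still evenly split at every logarithmic time. Together with [10], Corollary 3.2 shows that rapid unanimity for majority dynamics sets in somewhere between slowly growing and polynomial degrees. The proof of Theorem 3.3 uses compactness, so it gives no explicit lower bound on this transition.

Our results concern a finite time horizon, while the conjecture of [3] concerns the limit $t\to\infty$. The two halves of that conjecture cannot both hold. If the final state is evenly split for every fixed $d$, then the diagonal argument of Corollary 3.2 gives some $d\to\infty$ for which it is evenly split too. Theorem 3.1 is evidence that the half about $d\to\infty$ is the one that fails, but it does not exclude unanimity at much later times.

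The natural next step is to decide when Theorem 3.3 is strict. By Theorem 3.4, coexistence lasts for a polynomial number of rounds unless $\beta(d)$ is exactly $1$. We expect equality to require fine tuning.

**Conjecture 6.1.** *We have $\beta(d)<1$ for all but countably many $d$. For every such $d$, a.a.s. $\sup_t\eta_t=o(n)$.*
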